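\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Dd}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Eta invariants and determinants: a direct proof]
{A direct proof of Park's theorems on eta invariants and regularized
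determinants of hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Park's theorems on the Dirac
operator of an odd dimensional hyperbolic manifold with cusps: the pole
structure of the relative eta and zeta functions, Millson's formula, the
determinant formula, and the continuation and functional equations of the
Selberg zeta functions of odd and even type. We compress the Dirac operator
to the complement of the cusp zero modes. The Selberg zeta functions then
become characteristic functions of two operators with discrete spectrum, and
the unipotent term reduces to a one dimensional integral. We use neither the
spectral theory of Eisenstein series nor the Fourier transform of weighted
orbital integrals.
\end{abstract}

\maketitle

\section{Introduction}\label{s0}

Millson \cite{M} expressed the eta invariant of a closed hyperbolic manifold
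of dimension $4n-1$ through a special value of a Selberg zeta function of odd
type. Park \cite{P} obtained the analogous formula for the Dirac operator on
an odd dimensional hyperbolic manifold with cusps, and also treated the
regularized determinant. In that setting the continuous spectrum fills the
real line, and the invariants are defined by M\"uller's relative traces
\cite{Mu1}.

The proof in \cite{P} draws on a large amount of harmonic analysis. It uses
the Selberg trace formula for cofinite groups, the expansion in Eisenstein
series, Hoffmann's Fourier transform of weighted orbital integrals \cite{H},
an explicit Harish-Chandra $C$-function, a Paley--Wiener theorem on the
group, and a product formula for the scattering determinant. Gon and Park
\cite{GP} treated differential forms along similar lines. Pfaff \cite{Pf}
continued the Selberg zeta functions of all locally homogeneous bundles by
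means of the invariant trace formula and \cite{H}. M\"uller \cite{Mu2}
avoided \cite{H} for the small time expansion of heat traces; the zeta
functions, however, call for the exact unipotent term.

In this paper we prove all three main theorems of \cite{P} without these
tools. Two observations make this possible. First, the Dirac equation moves
the zero modes of a cusp at unit speed, half of them inwards and half
outwards. The radiation condition is therefore a boundary condition which
does not depend on the spectral parameter, and the resonances are the
eigenvalues of a fixed operator. Second, on the Borel subgroup the trace of
an invariant spinor kernel is determined by one scalar function, through an
identity in $\mathrm{SL}_2(\bR)$. The unipotent term then comes out by
integration by parts.

Compressing the wave group to the complement of the incoming and outgoing
spaces is the method of Pavlov--Faddeev \cite{PF} and Lax--Phillips
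\cite{LP}, who treated the scalar wave equation on surfaces. For surfaces,
Friedman, Jorgenson and Smajlovi\'c \cite{FJS} wrote the Selberg zeta
function as a determinant of the Lax--Phillips generator, starting from its
known divisor. Our formula \eqref{e:krein} is a case of Krein's resolvent
formula (see \cite{BMN}). The unfolding of orbital integrals goes back to
Selberg \cite{S}, and the radial form of spinor kernels is familiar from
\cite{C}, \cite{GMP}. Distributional trace formulas and higher resolvents
are used for closed manifolds in \cite{BO}. The last step in the proof of
the eta formula is Millson's. What we need from these sources is proved
below.

Let us state the results. Let $G=\Spin(2n+1,1)$ and $K=\Spin(2n+1)$ with
$n\ge1$, and let $X=\G\bs G/K$ have finite volume and $\kappa$ cusps. In
\cite{P} the group $\G$ is neat. We need only the usual consequences: $\G$ is
torsion free, and the stabilizer of each cusp consists of unipotent elements.
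Let $\Dd$ be the Dirac operator on the spinor bundle $E$, let $h_0$ be the
dimension of its $L^2$ kernel, and let $\Dd_0$ be the model operator on the
cusps (Section \ref{s1}). The relative traces are
\[
\theta^o(t)=\Tr\big(\Dd e^{-t\Dd^2}-\Dd_0e^{-t\Dd_0^2}\big),\qquad
\theta^e(t)=\Tr\big(e^{-t\Dd^2}-e^{-t\Dd_0^2}\big),
\]
and the eta and zeta functions are defined by
\[
\Gamma(\tfrac{z+1}2)\,\eta_\Dd(z)=\int_0^\infty t^{\frac{z-1}2}\theta^o(t)\,dt,
\qquad
\Gamma(z)\,\zeta_{\Dd^2}(z)=\int_0^\infty t^{z-1}(\theta^e(t)-h_0)\,dt .
\]
The integrals over $(0,1)$ and $(1,\infty)$ are continued separately.

\begin{thm}\label{t:pole}
The functions $\eta_\Dd$ and $\zeta_{\Dd^2}$ are meromorphic on $\bC$. The
principal parts of $\Gamma(\frac{z+1}2)\eta_\Dd(z)$ and of
$\Gamma(z)\zeta_{\Dd^2}(z)$ are listed, respectively, by
\[
\sum_{k\ge0}\frac{-2\gamma_k}{z-2k-2}
\qquad\text{and}\qquad
\sum_{k\ge-n}\frac{\beta_k}{z+k-\frac12}+\frac{\beta_0'}{(z-\frac12)^2}
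-\frac{h_0}z+\sum_{k\ge0}\frac{-\gamma_k'}{z-k-\frac12}.
\]
The constants $\beta_k,\beta_0'$ are computed from $n$, $\vol(X)$ and the
cusp tori, and $\gamma_k,\gamma_k'$ from the scattering matrix. Both
functions are regular at $z=0$.
\end{thm}

We put $\eta(\Dd)=\eta_\Dd(0)$. A hyperbolic element $\gamma\in\G$ is
conjugate in $G$ to $a_{l_\gamma}m_\gamma$, where $l_\gamma>0$ is its
translation length and $m_\gamma\in\Spin(2n)$. It is the $j(\gamma)$-th power
of a primitive element. With the half spin representations $\sigma_\pm$, and
with $m_\gamma$ acting on $\bR^{2n}$ in the determinant, set
\[
L^\pm_\gamma=\frac{\overline{\chi_{\sigma_\pm}(m_\gamma)}}
{j(\gamma)\,e^{nl_\gamma}\,|\det(1-e^{-l_\gamma}m_\gamma^{-1})|},\qquad
Z_\pm(n+s)=\exp\Big(-\sum_\gamma L^\pm_\gamma e^{-sl_\gamma}\Big)
\]
for $\Re s>n$. Sums over $\gamma$ of this kind run over the hyperbolic
conjugacy classes. The Selberg zeta functions of odd and even type are
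$Z^o_H=Z_+/Z_-$ and $Z^e_H=Z_+Z_-$. We write
\[
S(s)=\begin{pmatrix}0&S_-(s)\\ S_+(s)&0\end{pmatrix}
\]
for the scattering matrix of $\Dd$ (Section \ref{s4}). Its blocks have size
$m:=2^{n-1}\kappa$.

\begin{thm}\label{t:eta}
The function $Z^o_H$ is meromorphic on $\bC$, it is regular and nonzero at
$n$, and
\begin{align*}
\eta(\Dd)&=\frac1{\pi i}\log Z^o_H(n),\\
Z^o_H(n+s)Z^o_H(n-s)&=e^{2\pi i\eta(\Dd)}
\Big(\frac{\det S_+(s)\det S_-(0)}{\det S_-(s)\det S_+(0)}\Big)^{-1}.
\end{align*}
The logarithm is continued along the real axis from the value $0$ at
$+\infty$.
\end{thm}

For $s>0$ define
\[
\zeta_{\Dd^2}(z,s)=\frac1{\Gamma(z)}\int_0^\infty
t^{z-1}\theta^e(t)e^{-ts^2}dt,\qquad
\Det(\Dd^2,s)=\exp\big(-\partial_z\zeta_{\Dd^2}(0,s)\big).
\]

\begin{thm}\label{t:det}
The function $Z^e_H$ is meromorphic on $\bC$, and $\Det(\Dd^2,s)$ extends to
an entire function. There is a constant $C$ such that
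\begin{align*}
\Det(\Dd^2,s)&=C\,Z^e_H(n+s)\,\Gamma(s+\tfrac12)^{-2^n\kappa}
\exp\Big(\int_0^sP(i\lambda)\,d\lambda\Big),\\
\Det(\Dd^2,s)^2&=\frac{C^2}{\det S(s)}\,Z^e_H(n+s)Z^e_H(n-s)
\big(\Gamma(\tfrac12+s)\Gamma(\tfrac12-s)\big)^{-2^n\kappa}.
\end{align*}
Here $P=4\pi\vol(X)\,p+2P_U$, where $p$ is the Plancherel polynomial
\eqref{e:planch} and $P_U$ is the constant \eqref{e:PU}.
\end{thm}

These are Theorems 1.1--1.3 of \cite{P}, with $P$ normalized as in the last
section of that paper. There the scattering matrix on spinors is written
$C_\G(\sigma_+,s)\otimes\mathrm{Id}$ and the second factor is counted by the
exponent $2^{n-1}$. Thus $(\det C_\pm)^{2^{n-1}}$ and
$(\det C_\G)^{2^{n-1}}$ are our $\det S_\pm$ and $\det S$. In \cite{P},
$P_U$ is an even polynomial of degree at most $2n-4$ (a constant if $n=1$).
Our computation shows that it is always constant.

Section \ref{s1} describes the zero modes. Sections \ref{s2} and \ref{s3}
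compute the geometric side of the trace formula, and Section \ref{s4} the
spectral side. Theorems \ref{t:pole}, \ref{t:eta} and \ref{t:det} are proved
in Sections \ref{s5}, \ref{s6} and \ref{s7}. Besides textbook analysis, we
use that the Dirac operator of a complete manifold is essentially self
adjoint and that its wave group propagates at speed at most one \cite{Ch}.

\section{The Dirac operator and the zero modes of the cusps}\label{s1}

Write $G=NAK$ with $N=\{n_v:v\in\bR^{2n}\}$, $A=\{a_r=\exp rH\}$ and
$a_rn_va_{-r}=n_{e^rv}$. Let $M=\Spin(2n)$ be the centralizer of $A$ in $K$.
In the coordinates $(v,r)\mapsto n_va_rK$ the metric is $dr^2+e^{-2r}|dv|^2$
and the volume element is $e^{-2nr}dv\,dr$. We give $K$ mass one.

Let $(\tau,V)$ be the spin representation of $K$, of dimension $2^n$, and let
$c$ be Clifford multiplication. The spaces $V_\pm=\ker(c(H)\mp i)$ are
inequivalent irreducible $M$-modules. We label the half spin representations
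so that $\sigma_\pm$ is contragredient to $V_\pm$, that is,
\begin{equation}\label{e:label}
\overline{\chi_{\sigma_\pm}}=\tr\tau|_{V_\pm}\quad\text{on }M.
\end{equation}
Such a convention is needed because $c\mapsto-c$ changes the sign of
$\eta(\Dd)$. With this one, our formula \eqref{e:odd} agrees with the odd
trace formula of \cite{P}.

A spinor on $G/K$ is a function $f:G\to V$ with $f(xk)=\tau(k)^{-1}f(x)$. In
terms of $f(n_va_r)$ the Dirac operator is (compare \cite{B})
\begin{equation}\label{e:dirac}
\widetilde D=c(H)(\partial_r-n)+e^r\sum_{j=1}^{2n}c(e_j)\partial_{v_j}.
\end{equation}

After a conjugation, the stabilizer of the $i$-th cusp is
$\{n_v:v\in\Lambda_i\}$ for a lattice $\Lambda_i$. Put
$T_i=\bR^{2n}/\Lambda_i$. We choose the coordinates so that the ends
$T_i\times(-1,\infty)$ are embedded in $X$ and disjoint; see Remark
\ref{r:origin} for other choices. For $Y\ge0$, removing the sets $r>Y$ leaves
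a compact set $X_Y$. The \emph{zero mode} of a section $\phi$ is
\[
\phi^0(r)=\Big(\vol(T_i)^{-1/2}e^{-nr}\int_{T_i}\phi(v,r)\,dv\Big)_{1\le i\le\kappa}.
\]
It takes values in $\cV=\cV_+\oplus\cV_-$, where $\cV_\pm=V_\pm^\kappa$ has
dimension $m$. For $\phi\in\dom\Dd$, formula \eqref{e:dirac} shows that
$\phi^0$ lies in the Sobolev space $H^1((-1,\infty),\cV)$ and that
\begin{equation}\label{e:zero}
(-i\Dd\phi)^0_\pm=\pm\partial_r\phi^0_\pm .
\end{equation}

The $L^2$ sections supported in $r\ge0$ and independent of $v$ form a copy of
$L^2(\bR^+,\cV)$. Hence
\[
L^2(X,E)=\cH_0\oplus\cH_+\oplus\cH_-,\qquad \cH_\pm=L^2(\bR^+,\cV_\pm),
\]
with orthogonal projections $\Pi,Q_+,Q_-$. The operator $\Dd_0$ is
$c(H)\partial_r$ on $L^2(\bR^+,\cV)$, made self adjoint by a Lagrangian
boundary condition at $r=0$. It is the direct sum of the operators $\Dd_0(i)$
of \cite{P}. Functions of $\Dd_0$ are extended by zero on $\cH_0$.

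Throughout, $g$ and $h$ denote a Fourier pair and $g_e$ the even part of $g$:
\[
h(\lambda)=\int_\bR g(u)e^{-i\lambda u}du,\qquad
h(\Dd)=\int_\bR g(u)e^{-iu\Dd}du .
\]

\begin{lem}\label{l:free}
Let $\Dd_*$ be $\Dd$ or $\Dd_0$, and let $h$ be a Schwartz function. Then
$Q_\pm h(\Dd_*)Q_\pm$ has the kernel $g(\pm(r'-r))\,\mathrm{Id}_{\cV_\pm}$ on
$\bR^+\times\bR^+$.
\end{lem}

\begin{proof}
Let $\phi\in C_0^\infty((0,\infty),\cV_\pm)$ and $\pm u\le0$. The translate
$\phi(r\pm u)$ stays supported in $r>0$ and solves
$\partial_u=-i\Dd_*$, so it equals $e^{-iu\Dd_*}\phi$. Taking adjoints, we
see that $Q_\pm e^{-iu\Dd_*}Q_\pm$ is the compression of this translation for
every $u\in\bR$. Integrate against $g$.
\end{proof}

\section{The geometric side of the trace formula}\label{s2}

In this section and the next, $g\in C_0^\infty(\bR)$. By ellipticity and
finite propagation speed,
\[
h(\widetilde D)f(x)=\int_G\cK(x^{-1}y)f(y)\,dy,
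\]
where $\cK:G\to\mathrm{End}\,V$ is smooth, has compact support and satisfies
$\cK(k_1xk_2)=\tau(k_1)\cK(x)\tau(k_2)$. The kernel of $h(\Dd)$ is
$\sum_{\gamma\in\G}\cK(x^{-1}\gamma y)$. Our aim is to evaluate
\begin{equation}\label{e:JY}
\mathcal J_Y=\int_{X_Y}\sum_{\gamma\in\G}\tr\cK(x^{-1}\gamma x)\,dx
\qquad\text{as } Y\to\infty .
\end{equation}

For $\phi\in C_0^\infty(\bR,V_\pm)$, the spinor $e^{nr}\phi(r\pm u)$ solves
$\partial_u=-i\widetilde D$. By finite propagation speed, convolution with
$\cK$ therefore sends $e^{nr}\phi(r)$ to $e^{nr}\int g(u)\phi(r\pm u)\,du$.
Evaluating at the identity, we get
\begin{equation}\label{e:abel}
e^{-nr}\int_{\bR^{2n}}\cK(n_va_r)\,dv=g(\pm r)\,\mathrm{Id}\quad\text{on }V_\pm .
\end{equation}

\begin{lem}\label{l:F}
Define $\Phi$ on $[0,\infty)$ by
$\Phi(4\sinh^2\frac u2)=g_e(u)/\cosh\frac u2$, and put
$F=(-\pi^{-1}\partial_w)^n\Phi$. Then
\begin{gather}
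\tr\cK(n_va_r)=2^n\cosh\tfrac r2\;F\big(4\sinh^2\tfrac r2+e^{-r}|v|^2\big),
\label{e:trK}\\
\Phi(w)=\int_{\bR^{2n}}F(w+|v|^2)\,dv .\label{e:PhiF}
\end{gather}
\end{lem}

\begin{proof}
Since $\cK(a_u)$ commutes with $\tau(M)$, it has the form
$\alpha(u)+\beta(u)c(H)$. Write $v=|v|e$ with $|e|=1$. The element $x=n_va_r$
lies in the subgroup $\Spin(2,1)\cong\mathrm{SL}_2(\bR)$ of the hyperbolic
plane tangent to $H$ and $e$. There it has a Cartan decomposition
\[
x=\begin{pmatrix}e^{r/2}&|v|e^{-r/2}\\0&e^{-r/2}\end{pmatrix}
=k_\vartheta a_uk_\varphi,\qquad u\ge0,
\]
where the rotation matrix $k_\vartheta$ acts on $V$ by
$\cos\vartheta\pm\sin\vartheta\,c(H)c(e)$. Comparing the traces of these
$2\times2$ matrices, and the sums of the squares of their entries, gives
\[
\cosh\tfrac r2=\cos(\vartheta+\varphi)\cosh\tfrac u2,\qquad
4\sinh^2\tfrac u2=4\sinh^2\tfrac r2+e^{-r}|v|^2 .
\]
The operators $c(H)$, $c(e)$ and $c(H)c(e)$ are traceless. Hence
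\[
\tr\cK(x)=\tr\big(\tau(k_{\vartheta+\varphi})\cK(a_u)\big)
=2^n\alpha(u)\cos(\vartheta+\varphi).
\]
This is \eqref{e:trK} for the function $F$ defined by
$F(4\sinh^2\frac u2)=\alpha(u)/\cosh\frac u2$. The trace of \eqref{e:abel}
now gives \eqref{e:PhiF}. In polar coordinates \eqref{e:PhiF} reads
$\Phi(w)=\frac{\pi^n}{(n-1)!}\int_w^\infty(w'-w)^{n-1}F(w')\,dw'$, so
$F=(-\pi^{-1}\partial_w)^n\Phi$.
\end{proof}

\textbf{Identity term.} For $w=4\sinh^2\frac u2$ we have the classical
formula
\[
\frac{\cos\lambda u}{\cosh(u/2)}
={}_2F_1\big(\tfrac12+i\lambda,\tfrac12-i\lambda;\tfrac12;-\tfrac w4\big).
\]
Insert it in $g_e(u)=\frac1{2\pi}\int h(\lambda)\cos\lambda u\,d\lambda$ and
read off the coefficient of $w^n$. This gives
$\tr\cK(1)=2^nF(0)=2\int hp\,d\lambda$, where
\begin{equation}\label{e:planch}
p(\lambda)=\frac1{4\pi^{n+1}(2n-1)!!}\prod_{j=0}^{n-1}
\big(\lambda^2+(j+\tfrac12)^2\big).
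\end{equation}
So the identity contributes $2\vol(X)\int hp\,d\lambda+o(1)$ to
$\mathcal J_Y$.

\textbf{Hyperbolic terms.} Every closed geodesic meets the compact set $X_0$.
By the volume growth of balls, there are thus $O(e^{2nR})$ hyperbolic classes
with $l_\gamma\le R$. In particular the series defining $Z_\pm(n+s)$ converge
for $\Re s>n$, and only finitely many classes contribute to \eqref{e:JY}.

Conjugate $\gamma$ to $a_lm_\gamma$, with $l=l_\gamma$. Its centralizer in
$\G$ is infinite cyclic and has the fundamental domain
$\{a_rn_vK:0\le r<l/j(\gamma)\}$, with volume element $dr\,dv$. For
$x=a_rn_v$ we have $x^{-1}\gamma x=n_{(e^lm_\gamma-1)v}\,a_lm_\gamma$. The
integrand therefore has compact support, and the truncation plays no role
for large $Y$. By \eqref{e:abel} and \eqref{e:label}, the class of $\gamma$
contributes
\begin{equation}\label{e:hyp}
\frac{l}{j(\gamma)\,|\det(e^lm_\gamma-1)|}
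\int_{\bR^{2n}}\tr\big(\cK(n_va_l)\tau(m_\gamma)\big)\,dv
=l\,\big(L^+_\gamma g(l)+L^-_\gamma g(-l)\big).
\end{equation}

\section{The unipotent term}\label{s3}

The lattice $\Lambda_i$ has $\vol(T_i)^{-1}\vol\{|v|\le R\}+O(R^{2n-1})$
points of norm at most $R$. Partial summation gives a constant $c_i$ with
\begin{equation}\label{e:lattice}
\vol(T_i)\sum_{v\in\Lambda_i,\ 0<|v|\le R}|v|^{-2n}
=\vol(S^{2n-1})\big(\log R+c_i+\epsilon_i(R)\big),
\end{equation}
where $\epsilon_i(R)\to0$ as $R\to\infty$ and
$\epsilon_i(R)=O(1+\log^+\frac1R)$. Let $\psi=\Gamma'/\Gamma$ and
$\mathsf h_{n-1}=\sum_{j=1}^{n-1}1/j$, and put
\begin{equation}\label{e:PU}
P_U=2^{n-1}\sum_{i=1}^\kappa\big(c_i+\tfrac12\mathsf h_{n-1}+\psi(1)\big).
\end{equation}
Gauss's integral for $\psi$ gives
$\psi(\frac12)-\Re\psi(\frac12+i\lambda)
=\int_0^\infty\frac{\cos\lambda u-1}{2\sinh(u/2)}\,du$. Hence, for every
Schwartz function $g$,
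\begin{equation}\label{e:gauss}
U(g):=\int_0^\infty\frac{g_e(u)-g(0)}{2\sinh(u/2)}\,du
=\frac1{2\pi}\int_\bR h(\lambda)
\big(\psi(\tfrac12)-\Re\psi(\tfrac12+i\lambda)\big)\,d\lambda .
\end{equation}

\begin{prop}\label{p:unip}
The nontrivial unipotent elements contribute to $\mathcal J_Y$ the amount
\[
2mYg(0)+\frac1{2\pi}\int_\bR h(\lambda)
\big(2P_U-2m\Re\psi(\tfrac12+i\lambda)\big)\,d\lambda+o(1).
\]
\end{prop}

\begin{proof}
Each such element fixes exactly one cusp point. We unfold those attached to
the $i$-th cusp. The result is the integral of
\[
\sum_{v\in\Lambda_i\setminus0}\tr\cK(n_{e^{-r}v})
=2^n\sum_{v\in\Lambda_i\setminus0}F(e^{-2r}|v|^2)
\]
over $T_i\times(-\infty,Y]$, with the other horoballs of height $Y$ removed.
These horoballs lie in $r<-Y$, where the integrand vanishes if $Y$ is large.
Substitute $t=e^{-r}|v|$ in each term. By \eqref{e:lattice} and dominated
convergence we obtain
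\begin{multline*}
2^n\int_0^\infty F(t^2)\,t^{2n-1}\vol(T_i)\sum_{0<|v|\le te^Y}|v|^{-2n}\,dt\\
=2^n\int_{\bR^{2n}}F(|v|^2)\big(Y+c_i+\log|v|\big)\,dv+o(1).
\end{multline*}
By \eqref{e:PhiF}, $\int F(|v|^2)\,dv=g(0)$. For the logarithmic term we
integrate by parts $n-1$ times, using
$\partial_w^{n-1}(w^{n-1}\log w)=(n-1)!\,(\log w+\mathsf h_{n-1})$:
\begin{align*}
\int_{\bR^{2n}}F(|v|^2)\log|v|\,dv
&=\frac1{2(n-1)!}\int_0^\infty\big((-\partial_w)^n\Phi\big)\,w^{n-1}\log w\,dw\\
&=\tfrac12\mathsf h_{n-1}\,g(0)-\frac12\int_0^\infty\Phi'(w)\log w\,dw .
\end{align*}
With $w=4\sinh^2\frac u2$, one more integration by parts gives
\[
-\frac12\int_0^\infty\Phi'(w)\log w\,dw
=\lim_{\epsilon\to0}\Big(g(0)\log\epsilon
+\int_\epsilon^\infty\frac{g_e(u)\,du}{2\sinh(u/2)}\Big)
=U(g)+g(0)\log4,
\]
because $\log\tanh\frac u4$ is a primitive of $1/(2\sinh\frac u2)$. Now sum
over $i$, and use \eqref{e:gauss} and $\psi(\frac12)+\log4=\psi(1)$.
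\end{proof}

We collect the identity and unipotent terms in the even function
\begin{equation}\label{e:omega}
\omega(\lambda)=\frac1{2\pi}\Big(P(\lambda)-m\,\psi(\tfrac12+i\lambda)
-m\,\psi(\tfrac12-i\lambda)\Big).
\end{equation}

\section{Relative traces and the spectral side}\label{s4}

Define a positive Borel measure on $\bR$ by $\mu(I)=\Tr(\Pi1_I(\Dd)\Pi)$, and
write $\mu(h)=\int h\,d\mu$. We fix $q=2n+2$.

\begin{prop}\label{p:trace}
We have $\mu([a-1,a+1])=O((1+|a|)^{2n})$. If $h$ is a Borel function with
$h=O((1+|\lambda|)^{-q})$, then $\Pi h(\Dd)\Pi$ is of trace class, with trace
$\mu(h)$. If $g\in C_0^\infty(\bR)$, then
\begin{equation}\label{e:trace}
\mu(h)=\int_\bR h\,\omega\,d\lambda
+\sum_\gamma l_\gamma\big(L^+_\gamma g(l_\gamma)+L^-_\gamma g(-l_\gamma)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $g\in C_0^\infty(\bR)$. The characteristic function $1_Y$ of $X_Y$
commutes with $\Pi$ and $Q_\pm$. The operator $1_Yh(\Dd)1_Y$ has a smooth
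kernel on a compact region, so it is of trace class with trace
$\mathcal J_Y$. By Lemma \ref{l:free}, its diagonal blocks on $\cH_+$ and
$\cH_-$ each have trace $mYg(0)$. Sections \ref{s2} and \ref{s3} therefore
show that $\Tr(1_Y\Pi h(\Dd)\Pi1_Y)$ tends to the right side of
\eqref{e:trace}.

If $h\ge0$, this limit is $\mu(h)$ by monotone convergence. Choose such an
$h$ with $h\ge1$ on $[-1,1]$, and apply \eqref{e:trace} to $h(\lambda-a)$,
which corresponds to $e^{iau}g(u)$. Since $\omega=O((1+|\lambda|)^{2n})$, we
obtain the bound on $\mu$. The second assertion follows on writing $h$ as a
combination of four nonnegative functions. It shows that the limit above is
$\mu(h)$ for every $g\in C_0^\infty(\bR)$.
\end{proof}

\begin{prop}\label{p:rel}
For $h(\lambda)=e^{-t\lambda^2}$ and $h(\lambda)=\lambda e^{-t\lambda^2}$,
the operator $h(\Dd)-h(\Dd_0)$ is of trace class, with trace $\mu(h)$.
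\end{prop}

\begin{proof}
Let $\Dd_*$ be $\Dd$ or $\Dd_0$, and let $\Re s\ne0$. If $Q_\pm f=0$ and
$\phi=(s+i\Dd_*)^{-1}f$, then \eqref{e:zero} gives
\begin{equation}\label{e:ode}
(s\mp\partial_r)\phi^0_\pm=0\quad\text{on }\bR^+ .
\end{equation}
So $Q_\pm(s+i\Dd_*)^{-1}(1-Q_\pm)$ has rank at most $m$. Taking adjoints, we
see that every off-diagonal block of $(s+i\Dd_*)^{-1}$ has rank at most $m$,
and hence trace norm at most $m/|\Re s|$. By Cauchy's formula along the lines
$\Re s=\pm1$, the off-diagonal blocks of $h(\Dd_*)$ are of trace class. The
diagonal blocks of $h(\Dd)-h(\Dd_0)$ on $\cH_\pm$ vanish by Lemma
\ref{l:free}. The remaining block is $\Pi h(\Dd)\Pi$.
\end{proof}

To determine $\mu$ we regard $\Dd$ as a boundary value problem in $\cH_0$.
For $\phi\in\dom\Dd$ put
\[
B(\Pi\phi)=-i\,\Pi\Dd\phi,\qquad b_\pm(\Pi\phi)=\phi^0_\pm(0).
\]
These maps are well defined on $\Pi(\dom\Dd)$. Indeed, if $\Pi\phi=0$, then
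$\phi^0$ vanishes on $(-1,0]$. So $\phi$ is a limit of elements of
$C_0^\infty((0,\infty),\cV)$ in the graph norm, and $\Pi\Dd\phi=0$. The maps
$b_\pm$ are onto $\cV_\pm$. From $\Re\langle-i\Dd\phi,\phi\rangle=0$ we
subtract the part in $\cH_+\oplus\cH_-$, computed by \eqref{e:zero}. This
gives Green's formula
\begin{equation}\label{e:green}
2\Re\langle Bf,f\rangle=|b_+f|^2-|b_-f|^2,\qquad f\in\Pi(\dom\Dd).
\end{equation}
Let $B_\pm$ be the restriction of $B$ to $\ker b_\pm$, and let
$R_\pm(s)=(s-B_\pm)^{-1}$.

\begin{lem}\label{l:res}
For $\pm\Re s>0$ and $j\ge1$, the operator $R_\pm(s)$ exists and
\begin{equation}\label{e:compress}
R_\pm(s)^j=\Pi(s+i\Dd)^{-j}\Pi\quad\text{on }\cH_0 .
\end{equation}
The spectrum of $B_\pm$ is a discrete set of eigenvalues of finite algebraic
multiplicity. The functions $R_\pm(s)$ and $\Tr R_\pm(s)^q$ are meromorphic
on $\bC$. At an eigenvalue $s_0$ of algebraic multiplicity $m_0$, the
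principal part of $\Tr R_\pm(s)^q$ is $m_0(s-s_0)^{-q}$.
\end{lem}

\begin{proof}
Let $\pm\Re s>0$, $f\in\cH_0$ and $\phi=(s+i\Dd)^{-1}f$. Equation
\eqref{e:ode} has no nonzero $L^2$ solution. Hence $b_\pm\Pi\phi=0$ and
$(s-B_\pm)\Pi\phi=f$. By \eqref{e:green}, $s-B_\pm$ is injective. This proves
\eqref{e:compress} for $j=1$, and differentiation in $s$ gives the other
cases.

By Proposition \ref{p:trace}, $R_\pm(s_1)^q$ is of trace class for
$\pm\Re s_1>0$. The Riesz theory of operators with a compact power now shows
that the spectrum is as stated and that $R_\pm$ is meromorphic. The identity
$R_\pm(s)^q=R_\pm(s_1)^q\,(1+(s_1-s)R_\pm(s))^q$ shows that $R_\pm^q$ is
meromorphic in trace norm. On the range of the Riesz projection at $s_0$ the
operator $B_\pm-s_0$ is nilpotent, and on its kernel $R_\pm$ is holomorphic
at $s_0$. This gives the principal part.
\end{proof}

Let $s\notin\spec B_+$ and $\xi\in\cV_+$. There is a unique
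$\cE(s)\xi\in\ker(s-B)$ with $b_+\cE(s)\xi=\xi$, namely $f-R_+(s)(s-B)f$ for
any $f$ with $b_+f=\xi$. We define
\[
S_+(s)=b_-\cE(s):\cV_+\to\cV_- .
\]
By uniqueness, $\cE(s)-\cE(s')=(s'-s)R_+(s)\cE(s')$. The map $b_-R_+(s)$ is
bounded for $\Re s>0$ by \eqref{e:compress}, so it is meromorphic on $\bC$ by
the resolvent identity. Thus $S_+$ is meromorphic, and
\begin{equation}\label{e:Sprime}
S_+'(s)=-b_-R_+(s)\cE(s).
\end{equation}
If $s$ lies outside $\Sigma:=\spec B_+\cup\spec B_-$, both $b_+$ and $b_-$
are bijective on $\ker(s-B)$, so $S_+(s)$ is invertible. We put
\begin{equation}\label{e:Sminus}
S_-(s)=S_+(-s)^{-1}.
\end{equation}
By \eqref{e:green}, $S_+$ is unitary on $i\bR\setminus\Sigma$. It is
therefore holomorphic and unitary on all of $i\bR$. Determinants are taken in
fixed bases of $\cV_\pm$.

These are the usual scattering matrices. For $\Re s>n$ and $\xi\in\cV_\pm$,
let $f$ be the absolutely convergent Eisenstein series whose leading term has
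zero mode $e^{sr}\xi$. It solves $(s\pm i\Dd)f=0$ and differs from its
leading term by a bounded section. Cutting off its zero mode at large $r$, we
see that $\Pi f\in\ker(\pm s-B)$ and $b_\pm\Pi f=\xi$. Hence
$f^0=e^{sr}\xi+e^{-sr}S_\pm(s)\xi$. Eisenstein series play no other role in
this paper.

\begin{prop}\label{p:spec}
The $L^2$ eigenvalues $\lambda_k$ of $\Dd$ form a discrete set and have
finite multiplicities. Counting them with multiplicity, we have
\[
\mu=\sum_k\delta_{\lambda_k}+\rho(\lambda)\,d\lambda,\qquad
\rho(\lambda)=-\frac1{2\pi}(\log\det S_+)'(-i\lambda),
\]
and $\rho$ is real analytic on $\bR$.
\end{prop}

\begin{proof}
Let $s\notin\Sigma$. The vector $(R_+(s)-R_-(s))f$ lies in $\ker(s-B)$, and
$b_-$ maps it to $b_-R_+(s)f$. So
$R_+(s)-R_-(s)=\cE(s)S_+(s)^{-1}b_-R_+(s)$. This operator has finite rank,
and \eqref{e:Sprime} gives
\begin{equation}\label{e:krein}
\Tr\big(R_+(s)-R_-(s)\big)=-\tr\big(S_+(s)^{-1}S_+'(s)\big).
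\end{equation}
By Stone's formula and \eqref{e:compress}, the spectral measure of a vector
$f\in\cH_0$ has the density
$\frac1{2\pi}\langle(R_+(-i\lambda)-R_-(-i\lambda))f,f\rangle$ on the set
where $-i\lambda\notin\Sigma$. Sum these nonnegative densities over an
orthonormal basis of $\cH_0$. By \eqref{e:krein}, $\mu=\rho\,d\lambda$
outside a discrete set.

It remains to find the atoms. If $\Dd\phi=\lambda\phi$ in $L^2$, then
$|\phi^0_\pm|$ is constant by \eqref{e:zero}, and hence zero. So
$\phi\in\cH_0$, and $\mu(\{\lambda\})=\dim\ker(\Dd-\lambda)$. This is finite
by Proposition \ref{p:trace}.
\end{proof}

\section{The poles of the eta and zeta functions}\label{s5}

Since $\mu$ and $\omega$ are tempered, cutting off $g$ shows that
\eqref{e:trace} holds for every Schwartz function for which the series
converges absolutely. We apply it to $g_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$ and
to $-ig_t'$. By Proposition \ref{p:rel} and the evenness of $\omega$,
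\begin{align}
\theta^o(t)&=\frac{2\pi i}{(4\pi t)^{3/2}}
\sum_\gamma l_\gamma^2\,(L^+_\gamma-L^-_\gamma)\,e^{-l_\gamma^2/4t},\label{e:odd}\\
\theta^e(t)&=\int_\bR e^{-t\lambda^2}\omega(\lambda)\,d\lambda
+\frac1{\sqrt{4\pi t}}
\sum_\gamma l_\gamma\,(L^+_\gamma+L^-_\gamma)\,e^{-l_\gamma^2/4t}.\label{e:even}
\end{align}

\begin{proof}[Proof of Theorem \ref{t:pole}]
As $t\to0$, both series are $O(t^j)$ for every $j$. By \eqref{e:gauss}, the
integral in \eqref{e:even} is $2mU(g_t)$ plus a linear combination of the
powers $t^{-k-1/2}$ with $0\le k\le n$. Integrating by parts and putting
$u=\sqrt t\,x$, we find
\[
U(g_t)=\frac1{\sqrt{4\pi t}}\int_0^\infty\frac x2\,e^{-x^2/4}
\log\tanh\frac{\sqrt t\,x}4\,dx .
\]
The function $\log(y^{-1}\tanh y)$ is smooth and even, and its derivatives
are bounded. Taylor's formula therefore gives
\begin{equation}\label{e:small}
\theta^e(t)\sim\sum_{k\ge-n}\beta_kt^{k-\frac12}-\beta_0'\,t^{-\frac12}\log t
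\qquad(t\to0),
\end{equation}
where $\beta_0'=-m/(2\sqrt\pi)$ and the $\beta_k$ depend only on $\omega$.

As $t\to\infty$, the part of $\mu$ outside a small neighborhood of $0$
contributes exponentially small terms. Write
$\rho(\lambda)=\sum_j\rho_j\lambda^j$ near $0$. Proposition \ref{p:spec}
gives
\begin{equation}\label{e:large}
\theta^o(t)\sim\sum_{k\ge0}\gamma_kt^{-k-\frac32},\qquad
\theta^e(t)-h_0\sim\sum_{k\ge0}\gamma_k't^{-k-\frac12},
\end{equation}
with $\gamma_k=\Gamma(k+\frac32)\rho_{2k+1}$ and
$\gamma_k'=\Gamma(k+\frac12)\rho_{2k}$. Termwise integration of
\eqref{e:small} over $(0,1)$ and of \eqref{e:large} over $(1,\infty)$ yields
the stated principal parts. The only one at $z=0$ is $-h_0/z$, and it is
cancelled by the pole of $\Gamma(z)$.
\end{proof}

\section{Functional equations and the eta invariant}\label{s6}

The odd and even cases both follow from one statement about the functions
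\[
\Delta_\pm(s)=Z_\pm(n+s)\,\Gamma(s+\tfrac12)^{-m}
\exp\Big(\frac12\int_0^sP(i\lambda)\,d\lambda\Big).
\]

\begin{prop}\label{p:Delta}
The function $\Delta_\pm$ extends to an entire function. Its zeros are the
eigenvalues of $\pm B_\pm$, with their algebraic multiplicities. There is a
constant $c_0\neq0$ such that
\begin{equation}\label{e:FE}
\Delta_+(s)\det S_+(s)=c_0\,\Delta_-(-s).
\end{equation}
\end{prop}

\begin{proof}
Put $\nu=\mu-\omega\,d\lambda$, and define a tempered distribution by
$T(g)=\nu(h)$. By \eqref{e:trace}, $T$ vanishes on $(-l_0,l_0)$, where $l_0$
is the length of the shortest closed geodesic. So $T$ can be applied to any
function which is of Schwartz type on $|u|\ge l_0/2$. The functions
\[
\cZ_\pm(s)=T\big(1_{\pm u>0}\,e^{-s|u|}\big)
\]
are holomorphic for $\Re s>0$. For $\Re s>n$, \eqref{e:trace} gives
$\cZ_\pm(s)=(\log Z_\pm)'(n+s)$.

\emph{Continuation.} Let $\Re s>0$ and
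$g(u)=1_{\pm u>0}\,|u|^{q-1}e^{-s|u|}$, so that
$h(\lambda)=(q-1)!\,(s\pm i\lambda)^{-q}$. As $h$ is $|\nu|$-integrable,
mollifying $g$ shows that $T(g)=\nu(h)$ still holds. Since $q$ is even,
\eqref{e:compress} gives $\mu(h)=(q-1)!\Tr R_\pm(\pm s)^q$.

We compute $\int h\,\omega\,d\lambda$ by residues. The terms $P(\lambda)$ and
$\psi(\frac12\pm i\lambda)$ of \eqref{e:omega} give zero, on closing the
contour away from the pole of $h$. The term $\psi(\frac12\mp i\lambda)$ is
holomorphic in the half plane containing that pole, and it gives
$-m(-\partial_s)^{q-1}\psi(s+\frac12)$. Finally
$T(g)=(-\partial_s)^{q-1}\cZ_\pm(s)$ and $\deg P<q-1$. Therefore
\[
(-\partial_s)^{q-1}(\log\Delta_\pm)'(s)=(q-1)!\,\Tr R_\pm(\pm s)^q
\qquad(\Re s>n).
\]
Let $W_\pm$ be an entire function whose zeros are the eigenvalues of
$\pm B_\pm$, with their algebraic multiplicities. By Lemma \ref{l:res}, the
$q$-th derivative of $\log(\Delta_\pm/W_\pm)$ extends to an entire function.
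So $\Delta_\pm$ is $W_\pm$ times the exponential of an entire function.

\emph{Functional equation.} For $\epsilon>0$ and $\lambda\in\bR$,
\[
\cZ_+(\epsilon-i\lambda)+\cZ_-(\epsilon+i\lambda)
=T\big(e^{-\epsilon|u|}e^{i\lambda u}\big).
\]
Integrate against $h\in C_0^\infty(\bR)$. The right side becomes
$2\pi T(e^{-\epsilon|u|}g)$, which tends to $2\pi\nu(h)$ as $\epsilon\to0$.
On an interval where $-i\lambda\notin\Sigma$, the left side converges locally
uniformly by the first step. On such an interval, then,
\[
\cZ_+(-i\lambda)+\cZ_-(i\lambda)=2\pi\big(\rho(\lambda)-\omega(\lambda)\big).
\]
By \eqref{e:omega} and Proposition \ref{p:spec}, this says that
\[
(\log\Delta_+)'(s)+(\log\Delta_-)'(-s)+(\log\det S_+)'(s)=0
\]
for $s=-i\lambda$. The identity then holds for all $s$, and \eqref{e:FE}
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eta}]
The function $Z^o_H(n+s)=\Delta_+(s)/\Delta_-(s)$ is meromorphic, and it has
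no zero or pole in $\Re s>0$. Since $\det S_+$ is regular and nonzero at $0$,
\eqref{e:FE} shows that $\Delta_+$ and $\Delta_-$ vanish to the same order
there. So $Z^o_H$ is regular and nonzero at $n$.

For $s>n$, termwise integration of \eqref{e:odd} gives
\[
\int_0^\infty e^{-ts^2}\theta^o(t)\,dt
=\frac i2\sum_\gamma l_\gamma(L^+_\gamma-L^-_\gamma)e^{-sl_\gamma}
=\frac i2(\log Z^o_H)'(n+s).
\]
The outer terms are analytic for $s>0$, so they agree there. By Section
\ref{s5}, $t^{-1/2}\theta^o(t)$ is integrable on $(0,\infty)$. Inserting
$t^{-1/2}=\frac2{\sqrt\pi}\int_0^\infty e^{-ts^2}ds$, we obtain
\[
\eta(\Dd)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\theta^o(t)\,dt
=\frac i\pi\int_0^\infty(\log Z^o_H)'(n+s)\,ds=\frac1{\pi i}\log Z^o_H(n).
\]
Finally, \eqref{e:FE} and \eqref{e:Sminus} give
\[
Z^o_H(n+s)Z^o_H(n-s)
=\frac{\Delta_+(s)}{\Delta_-(-s)}\cdot\frac{\Delta_+(-s)}{\Delta_-(s)}
=c_0^2\,\frac{\det S_-(s)}{\det S_+(s)} .
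\]
Divide this by the same identity at $s=0$, and use
$Z^o_H(n)^2=e^{2\pi i\eta(\Dd)}$.
\end{proof}

\section{The regularized determinant and its functional equation}\label{s7}

The block form of $S$ gives $\det S=(-1)^m\det S_+\det S_-$. We first remove
the sign. For $n=1$ the next lemma reflects the known fact that an odd number
of tori with the trivial spin structure cannot bound a spin manifold.

\begin{lem}\label{l:even}
The number $m$ is even.
\end{lem}

\begin{proof}
This is clear for $n\ge2$. For $n=1$, the space $V$ carries an antilinear map
$J$ with $J^2=-1$ which commutes with Clifford multiplication. It acts on
spinors and commutes with $\Dd$ and $\Pi$. So it anticommutes with $B$, and
it exchanges $\cV_+$ and $\cV_-$. Applying $J$ to $\ker(s-B)$ gives
$S_+(-\bar s)JS_+(s)=J$ for generic $s$, and hence also for $s=0$. The
antilinear map $S_+(0)J$ of $\cV_-$ thus has square $-1$. This forces
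$\dim\cV_-$ to be even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
Proposition \ref{p:Delta} shows that $Z^e_H=Z_+Z_-$ is meromorphic. For $s>0$
put $\mathcal M(z,s)=\Gamma(z)\zeta_{\Dd^2}(z,s)$. By \eqref{e:small}, this
function of $z$ has poles only in $\frac12+\mathbb Z$. Hence
$\log\Det(\Dd^2,s)=-\mathcal M(0,s)$ and
\[
\partial_s\log\Det(\Dd^2,s)=2s\,\mathcal M(1,s).
\]
Let $s>n$. We evaluate the right side on the three parts of \eqref{e:even}.

The series contributes $(\log Z^e_H)'(n+s)$, because
$2s\int_0^\infty e^{-ts^2}g_t(l)\,dt=e^{-sl}$ for $l>0$.

A term $\frac1{2\pi}\lambda^{2k}$ in $\omega$ contributes
$\frac1\pi\Gamma(k+\frac12)\Gamma(\frac12-k)s^{2k}=(is)^{2k}$. So the
polynomial part of $\omega$ contributes $P(is)$.

For the digamma part the integral converges at $z=1$. By residues it
contributes
\[
-\frac{ms}\pi\int_\bR
\frac{\psi(\frac12+i\lambda)+\psi(\frac12-i\lambda)}{\lambda^2+s^2}\,d\lambda
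=-2m\,\psi(s+\tfrac12).
\]

The sum of the three is $(\log\Delta_+\Delta_-)'(s)$. Therefore
\[
\Det(\Dd^2,s)=C\,\Delta_+(s)\Delta_-(s)
\]
for $s>n$, and by analyticity for all $s>0$. This is the first formula, and
it extends $\Det(\Dd^2,s)$ to an entire function.

By \eqref{e:Sminus}, the equation \eqref{e:FE} at $-s$ reads
$\Delta_-(s)\det S_-(s)=c_0^{-1}\Delta_+(-s)$. Multiplying it by \eqref{e:FE}
and using Lemma \ref{l:even}, we get
\[
\Det(\Dd^2,s)\,\det S(s)=\Det(\Dd^2,-s).
\]
Multiply both sides by $\Det(\Dd^2,s)$ and insert the first formula on the
right. The exponential factors cancel because $P$ is even, and the second
formula follows.
\end{proof}

\begin{rem}\label{r:origin}
Raising the origin of $r$ on one cusp by $R$ leaves $\theta^o$ unchanged. It
adds $2^nR(4\pi t)^{-1/2}$ to $\theta^e$ and $2^{n-1}R$ to $P_U$. It
multiplies $\Det(\Dd^2,s)$ by $e^{2^nRs}$ and $\det S_\pm(s)$ by
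$e^{-2^nRs}$. The three theorems are invariant under these changes, so the
choice made in Section \ref{s1} is no restriction.
\end{rem}

\end{document}
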